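# A short, classification-free proof of the Reiner–Shepler–Sommers formula for coincidental reflection groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reiner, Shepler and Sommers found a product formula for the Hilbert series of $(S(V^*)\otimes\wedge V^*\otimes\wedge V)^W$ when $W$ is a coincidental complex reflection group. Their proof goes through the Shephard–Todd classification and uses a computer for four groups. We give one short argument for all coincidental groups. It builds an explicit basis from a single matrix, the derivative of the second basic derivation. Linear independence of the basis reduces to Vandermonde determinants.

## 1. Introduction

Let $W$ be a finite complex reflection group on $V=\mathbb C^n$, and let $S=S(V^*)$. Then $R=S^W=\mathbb C[f_1,\dots,f_n]$, with $f_i$ homogeneous of degrees $d_1\le\dots\le d_n=h$. The *exponents* are $e_i=d_i-1$.

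For a representation $U$, let $M(U)=(S\otimes U)^W$ be the $R$-module of equivariant polynomial maps $V\to U$, graded by polynomial degree. The *coexponents* $e_1^*\le\dots\le e_n^*$ are the degrees of a homogeneous basis $\theta_1,\dots,\theta_n$ of $M(V)$.

The group is *coincidental* if it is irreducible, $e_i+e^*_{n+1-i}=h$ for all $i$, and the exponents form an arithmetic progression with gap $a\ge1$. Then

$$e_i=e_1+(i-1)a,\qquad e_i^*=1+(i-1)a,\qquad h=d_1+(n-1)a. \tag{1}$$

Throughout, $W$ is coincidental. We write $[m]=\{1,\dots,m\}$, and $\sigma_r$ is the $r$-th elementary symmetric polynomial.

**Theorem A** (Reiner–Shepler–Sommers [RSS, Theorem 1.1]).

$$\sum_{d,k,r}\dim\big(S^d\otimes\wedge^kV^*\otimes\wedge^rV\big)^W q^dt^ks^r
=\sum_{r=0}^n s^r\,\sigma_r(q^{e_1^*},\dots,q^{e_n^*})\,
\frac{\prod_{j=1}^r(1+q^{-e_j^*}t)\prod_{l=1}^{n-r}(1+q^{e_l}t)}{\prod_{i=1}^n(1-q^{d_i})}.$$

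### Previous results

Theorem A corrects a hypothesis of Molchanov [Mo]. Case-free proofs were known for some boundary terms:

- $r=0$, by Solomon [So];
- $k=0$, by Orlik and Solomon [OS];
- $r=1$, by Reiner and Shepler [RS];
- $r=n$, from work of Shepler (see [RSS, §2]).

To my knowledge, the only proof of the full theorem is the one in [RSS]. It treats type $A$ with the hook-content formula of Kirillov and Pak [KP], and $G(d,1,n)$ with Koike's formula [Ko]. It treats rank two by a separate argument with differential operators. It treats $H_3$, $G_{25}$, $G_{26}$ and $G_{32}$ by computer, using explicit invariants.

### What is new

The proof below uses no classification, no character formulas and no computer. It uses no result of [RSS], and none of the boundary formulas above. It also gives a new explicit basis, which we now describe.

Take $\theta_1=E$, the Euler field $E(v)=v$. Let

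$$X=d\theta_2\in M(\operatorname{End}V)$$

be the derivative of the map $\theta_2:V\to V$. It is homogeneous of degree $a$. (If $n=1$, put $X=0$.) Define

$$\xi_j=X^{j-1}E\in M(V),\qquad \omega_j=df_1\,X^{j-1}\in M(V^*).$$

By (1), these have degrees $e_j^*$ and $e_j$. For example, for $G(d,1,n)$ with $d,n\ge2$, one can take $X=\operatorname{diag}(x_1^d,\dots,x_n^d)$.

Give $U=\wedge V^*\otimes\wedge V$ the ordinary tensor product algebra structure, and let $\iota\in V^*\otimes V$ be the identity tensor. For index sets $J$ and $L$, write $\xi_J$ and $\omega_L$ for the wedge products in increasing order.

For $K=\{k_1<\dots<k_r\}\subseteq[n]$, let

$$P_K(x_1,\dots,x_r)=\det(x_i^{k_j-1})\big/\det(x_i^{j-1}).$$

This is a Schur polynomial of degree $\sum_j(k_j-j)$, with $P_\varnothing=1$. Substitute for $x_i$ the action of $X$ on the $i$-th factor of $V^{\otimes r}$. Since $P_K$ is symmetric, this gives an operator $P_K(X)$ on $\wedge^rV$. We let it act on the second factor of $\wedge V^*\otimes\wedge^rV$.

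**Theorem B.** *The elements*

$$b_{K,J,L}=\omega_L\cdot P_K(X)\big(\xi_J\,\iota^{\,r-|J|}\big),\qquad K\subseteq[n],\quad r=|K|,\quad J\subseteq[r],\quad L\subseteq[n-r],$$

*form an $R$-basis of $(S\otimes\wedge V^*\otimes\wedge V)^W$.*

**Theorem B implies Theorem A.** The element $b_{K,J,L}$ lies in $S^d\otimes\wedge^kV^*\otimes\wedge^rV$, where

$$d=\sum_{i\in K}e_i^*-\sum_{j\in[r]\setminus J}e_j^*+\sum_{l\in L}e_l,\qquad k=\big|[r]\setminus J\big|+|L|.$$

For fixed $r$, the sums of $q^dt^k$ over $K$, $J$ and $L$ give the three factors in the numerator of Theorem A. The Hilbert series of $R$ supplies the denominator. ∎

## 2. Classical facts

We use three standard facts, valid for every finite complex reflection group. For a reflecting hyperplane $H=\ker\alpha_H$, let $W_H$ be its pointwise stabilizer, which is cyclic of order $m_H$.

**(F1)** (Chevalley [Ch]; see [Br].) The map $f=(f_1,\dots,f_n):V\to\mathbb C^n$ is onto, and its fibres are the $W$-orbits. Each $M(U)$ is a graded free $R$-module of rank $\dim U$.

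**(F2)** ([St], [So], [OS].) The forms $df_i$ are an $R$-basis of $M(V^*)$. Up to nonzero scalars,

$$\det(df_1,\dots,df_n)=\prod_H\alpha_H^{m_H-1},\qquad \det(\theta_1,\dots,\theta_n)=\prod_H\alpha_H .$$

**(F3)** (Gutkin [Gu]; see [Br, Ch. 4].) The degrees of a homogeneous basis of $M(U)$ add up to

$$\sum_H\sum_{j=0}^{m_H-1}j\cdot\big(\text{multiplicity of }{\det}^j\text{ in }U|_{W_H}\big).$$

This comes from the first two terms of the expansion of Molien's formula at $q=1$.

We regard elements of $R$ both as functions on $V$ and as polynomials in the coordinates $y_i=f_i$ of $\mathbb C^n$. Put

$$\Delta=\big(df_i(\theta_j)\big)_{i,j}\in R^{n\times n},\qquad \delta=\det\Delta .$$

By Euler's identity, the first column of $\Delta$ is $(d_1y_1,\dots,d_ny_n)^T$. By (F2), $\delta$ is a nonzero scalar multiple of $\prod_H\alpha_H^{m_H}$. Hence

$$\sum_Hm_H=\deg\delta=\sum_i(e_i+e_i^*)=nh. \tag{2}$$

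By equivariance, $\theta_j$ maps each $H$ into itself. So $\alpha_H$ divides $\alpha_H(\theta_j)$, and therefore $\delta$ divides $d\delta(\theta_j)$. In terms of the row vector $\nabla\delta=(\partial\delta/\partial y_i)_i$, this gives

$$\nabla\delta\cdot\Delta=0\quad\text{wherever }\delta=0. \tag{3}$$

## 3. A line that meets the discriminant in $n$ points

The first lemma is a known case of the Lehrer–Springer regularity criterion, which Lehrer and Michel [LM] proved without the classification. We include a direct proof.

**Lemma 1.** *If $v\ne0$ and $f_1(v)=\dots=f_{n-1}(v)=0$, then $v$ lies on no reflecting hyperplane. In particular, $\delta(0,\dots,0,1)\neq0$.*

*Proof.* Let $G$ be the finite group generated by $W$ and the scalar $\zeta=e^{2\pi i/h}$, and fix a $G$-invariant inner product. Let $F$ be the fixed space of the stabilizer $W_v$, and let $\pi$ be the orthogonal projection onto $F^\perp$. The stabilizer $G_v$ normalizes $W_v$, so it commutes with $\pi$.

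By interpolation, choose a polynomial map $\eta:V\to V$ with $\eta(v)=0$ and $d\eta(v)=\pi$, whose value and derivative vanish at the other points of $Gv$. Then $\theta=|G_v|^{-1}\sum_{g\in G}g\eta g^{-1}$ is $G$-equivariant, with $\theta(v)=0$ and $d\theta(v)=\pi$.

Write $\theta=\sum_jp_j\theta_j$ with $p_j\in R$. Equivariance under $\zeta$ gives $p_j(v)=\zeta^{(j-1)a}p_j(\zeta v)$. Also $p_j(\zeta v)=p_j(v)$, because $f(\zeta v)=f(v)$. For $j>1$ we have $0<(j-1)a<h$, so $p_j(v)=0$. Then $\theta(v)=0$ forces $p_1(v)=0$ too.

It follows that $\pi=d\theta(v)=\sum_j\theta_j(v)\,dp_j(v)$. Each $\theta_j(v)$ lies in $F$, so $\pi$ has image in $F\cap F^\perp=0$. Thus $F=V$ and $W_v=1$. ∎

For $n\ge2$, consider the line $y(z)=(0,\dots,0,1,z)$ in $\mathbb C^n$.

**Lemma 2.** *The polynomial $z\mapsto\delta(y(z))$ has degree $n$ and has $n$ distinct roots.*

*Proof.* The degree is $n$ by (2) and Lemma 1.

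We first show that there are at least two distinct roots. (This is a case of Bessis's result on the zero fibre of the Lyashko–Looijenga map [Be, §5].) Suppose $z_0$ is the only root. By (F1) and (F2), $f$ is an unramified covering with group $W$ over $\{\delta\ne0\}$. Since $w^{|W|}=1$ for all $w\in W$, there is a holomorphic lift $\gamma:\mathbb C^\times\to V$ with

$$f(\gamma(\tau))=y(z_0+\tau^{|W|}).$$

The coordinates of $\gamma$ are integral over $\mathbb C[\tau]$, because $S$ is integral over $R$. So they are bounded near $0$ and grow polynomially at infinity. Hence $\gamma$ is a polynomial map, and it is not constant.

Let $u\ne0$ be the leading coefficient of $\gamma$. For $i<n$ the function $f_i\circ\gamma$ is constant, so $f_i(u)=0$. By Lemma 1, $\alpha_H(u)\ne0$ for every $H$. Thus $\alpha_H\circ\gamma$ is a nonconstant polynomial with no zero in $\mathbb C^\times$, so it vanishes at $0$. Therefore $\gamma(0)\in\bigcap_HH=V^W=0$. This contradicts $f_{n-1}(\gamma(0))=1$.

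So there are at least two distinct roots, which settles $n=2$. Now let $n\ge3$, and let $\varepsilon$ be a primitive $d_{n-1}$-th root of unity. Since $h=d_{n-1}+a$, homogeneity gives

$$\delta(y(\varepsilon^az))=\varepsilon^{nh}\,\delta(y(z)).$$

By (1), the order of $\varepsilon^a$ is at least $d_{n-1}/a>n-2$. A nonzero root therefore yields at least $n-1$ distinct roots of equal multiplicity. As $2(n-1)>n$, these roots are simple. Hence all $n$ roots are simple. ∎

## 4. The endomorphism $X$

**Proposition 3.** *There are a point $v\in V$ and a basis $v_1,\dots,v_n$ of $V$, with dual basis $v_1^*,\dots,v_n^*$, such that*

$$X(v)v_i=\lambda_iv_i,\qquad E(v)=\sum_iv_i,\qquad df_1(v)=\sum_ic_iv_i^*,$$

*where the $\lambda_i$ are distinct and all $c_i$ are nonzero.*

The proof reads eigenvalues of $X$ off the conormals of the discriminant. This idea is suggested by the theory of flat (Saito) structures on orbit spaces [KaMS], [KoMS], but we need no result from that theory.

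*Proof.* The case $n=1$ is trivial, so let $n\ge2$. By (F2) we can write

$$df_i\,X=\sum_jA_{ij}\,df_j,\qquad A_{ij}\in R\text{ homogeneous of degree }(i-j+1)a .$$

The matrices $A$ and $X$ are conjugate wherever $\delta\neq0$, so they have the same characteristic polynomial. The degrees show three things:

- $A_{ij}=0$ for $j>i+1$.
- The entries $\kappa_i=A_{i,i+1}$ are constants.
- No entry except possibly $A_{n1}$ involves $y_n$, because $(n-1)a<h$.

Each $X\theta_j$ is an $R$-linear combination of $\theta_1,\dots,\theta_n$. Hence $A\Delta=\Delta B$ for some $B\in R^{n\times n}$.

Fix $v_0\in V$ with $f(v_0)=(0,\dots,0,1)$. Euler's identity gives

$$(df_i\,X^mE)(v_0)=h\,(A^m)_{in}(v_0)\qquad(m\ge0). \tag{4}$$

*Step 1: $\kappa_{n-1}\ne0$.* We have $XE=(a+1)\theta_2$. If $\kappa_{n-1}=0$, then (4) with $m=0,1$ shows that the first two columns of $\Delta(v_0)$ vanish outside the last row. Then $\delta(v_0)=0$, contrary to Lemma 1.

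*Step 2: eigenvalues at the roots.* Let $z_1,\dots,z_n$ be the roots from Lemma 2. Fix $k$, and evaluate everything at $y(z_k)$. Since the root is simple, $\Delta$ has rank $n-1$, and $\varphi=\nabla\delta$ has $\varphi_n\ne0$. By (3), $\varphi$ spans the left kernel of $\Delta$. Since $\varphi A\Delta=\varphi\Delta B=0$, we get

$$\varphi A=\mu_k\varphi$$

for some scalar $\mu_k$. The last coordinate of this equation and the first coordinate of $\varphi\Delta=0$ read

$$\kappa_{n-1}\varphi_{n-1}+A_{nn}\varphi_n=\mu_k\varphi_n,\qquad d_{n-1}\varphi_{n-1}+hz_k\varphi_n=0 .$$

Therefore

$$\mu_k=A_{nn}-\frac{h\,\kappa_{n-1}}{d_{n-1}}\,z_k .$$

The entry $A_{nn}$ is constant along the line, so $\mu_1,\dots,\mu_n$ are distinct.

*Step 3: all $\kappa_m$ are nonzero.* Suppose $\kappa_m=0$ for some $1\le m<n$. Then $A$ is block lower triangular. Its lower right block has size $n-m$ and does not contain $A_{n1}$, so it is constant along the line. For each $k$, the last $n-m$ coordinates of $\varphi$ form a nonzero left eigenvector of this block, with eigenvalue $\mu_k$. But a matrix of size less than $n$ cannot have $n$ distinct eigenvalues.

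*Step 4: $X$ has distinct eigenvalues at some point.* The coefficient of $\lambda^{n-j}$ in $\det(\lambda-A)$ has degree $ja$, so only the constant term can involve $y_n$. Thus

$$\det\big(\lambda-A(y(z))\big)=\chi(\lambda)-c(z)$$

for polynomials $\chi$ and $c$. If $c$ is constant, this polynomial in $\lambda$ has the distinct roots $\mu_1,\dots,\mu_n$. Otherwise, choose $z$ so that $c(z)$ is not a critical value of $\chi$.

*Conclusion.* By (4), $(df_1X^mE)(v_0)$ is $0$ for $m<n-1$, and it is $h\kappa_1\cdots\kappa_{n-1}\neq0$ for $m=n-1$. So the matrix

$$\big(\omega_i(\xi_j)\big)_{i,j}=\big(df_1X^{i+j-2}E\big)_{i,j}$$

is invertible at $v_0$. Together with Step 4, this shows that at a generic $v$ the matrix is invertible and $X(v)$ has distinct eigenvalues.

At such a point the $\xi_j(v)$ span $V$ and the $\omega_j(v)$ span $V^*$. Hence $E(v)$ and $df_1(v)$ have no zero coordinate with respect to an eigenbasis of $X(v)$. Rescale that basis so that $E(v)=\sum_i v_i$. ∎

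## 5. Proof of Theorem B

The elements $b_{K,J,L}$ are built from equivariant maps by equivariant operations, so they lie in $M(U)$, where $U=\wedge V^*\otimes\wedge V$. There are $4^n=\dim U$ of them. As in [RS] and [RSS], we prove linear independence and then compare degree sums.

### Linear independence

Evaluate everything at the point $v$ of Proposition 3, where

$$\xi_j=\sum_i\lambda_i^{j-1}v_i,\qquad \omega_j=\sum_ic_i\lambda_i^{j-1}v_i^*,\qquad \iota=\sum_iv_i^*\otimes v_i .$$

Let $Z$ be the span of the values $b_{K,J,L}(v)$. It suffices to prove $Z=U$. Fix $I\subseteq[n]$ with $|I|=r$, and let $v_I$ be the wedge product of the $v_i$ with $i\in I$. We show that $Z\supseteq\wedge V^*\otimes v_I$.

(a) For $|K|=r$, the operator $P_K(X)$ is diagonal in the basis $\{v_{I'}:|I'|=r\}$ of $\wedge^rV$, with eigenvalues $P_K(\lambda_i:i\in I')$. Consider the square matrix of these eigenvalues, with rows indexed by $I'$ and columns by $K$. Up to nonzero row factors, it is the $r$-th exterior power of the Vandermonde matrix $(\lambda_i^{k-1})_{i,k\in[n]}$, so it is invertible. Hence the coordinate projection onto $\mathbb Cv_I$ is a linear combination of the $P_K(X)$.

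Let $\rho$ be the algebra endomorphism of $U$ that kills $v_i$ for $i\notin I$ and fixes all other generators $v_i$, $v_i^*$. On $\wedge^rV$ it is this projection. Therefore

$$\omega_L\cdot\rho(\xi_J)\,\rho(\iota)^{r-|J|}\in Z\qquad\text{for all }J\subseteq[r],\ L\subseteq[n-r].$$

(b) By Vandermonde, $\rho(\xi_1),\dots,\rho(\xi_r)$ form a basis of the span of $\{v_i:i\in I\}$. So for each $m$, the $\rho(\xi_J)$ with $|J|=m$ span the same space as the $v_{J'}$ with $J'\subseteq I$ and $|J'|=m$. Moreover,

$$v_{J'}\,\rho(\iota)^{r-m}=\pm(r-m)!\;v^*_{I\setminus J'}\otimes v_I .$$

Hence $(\omega_L\wedge v^*_{T})\otimes v_I\in Z$ for all $T\subseteq I$ and $L\subseteq[n-r]$.

(c) By Vandermonde in the coordinates outside $I$, the covectors $\omega_1,\dots,\omega_{n-r}$ together with $\{v_i^*:i\in I\}$ form a basis of $V^*$. So the products $\omega_L\wedge v_T^*$ span $\wedge V^*$, as required.

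### The degree sum

For each reflecting hyperplane $H$, the restriction $U|_{W_H}$ is the sum of $4^{n-1}$ copies of

$$(1\oplus{\det}^{-1})\otimes(1\oplus\det)=1\oplus1\oplus\det\oplus{\det}^{m_H-1}.$$

By (F3) and (2), a homogeneous basis of $M(U)$ has degree sum $4^{n-1}\sum_Hm_H=4^{n-1}nh$. Its mean degree is therefore $nh/4$.

For fixed $r$, the mean degree of the polynomials $P_K$ is $r(n-r)/2$. So the mean degree of the $b_{K,J,L}$ with $|K|=r$ is

$$\frac12\Big(a\,r(n-r)+\sum_{j\le r}e_j^*+\sum_{l\le n-r}e_l\Big)=\frac12\Big(a\binom n2+r+(n-r)e_1\Big).$$

Each $K\subseteq[n]$ occurs with $2^n$ pairs $(J,L)$, so the mean of $r$ is $n/2$. The overall mean degree is thus

$$\frac n4\big((n-1)a+1+e_1\big)=\frac{nh}4 .$$

Now express the $b_{K,J,L}$ in a homogeneous $R$-basis of $M(U)$. The determinant of the transition matrix is nonzero by linear independence. It has degree $0$ because the degree sums agree. So it is a unit of $R$. This proves Theorem B, and with it Theorem A. ∎

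**Remark.** The shape of $A$ gives $\omega_j\in\kappa_1\cdots\kappa_{j-1}\,df_j+\sum_{i<j}R\,df_i$, and all $\kappa_i$ are nonzero. Theorem B therefore shows that $(S\otimes\wedge V^*\otimes\wedge^rV)^W$ is a free module over the exterior algebra $\bigwedge_R\{df_1,\dots,df_{n-r}\}$, with basis $P_K(X)(\xi_J\,\iota^{r-|J|})$. This proves the freeness assertion of [RSS, Conjecture 4.1] for every coincidental group. That conjecture proposes a different basis, about which we make no claim.
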